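# Positivity and the comparison of Newton–Okounkov bodies of Schubert varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fujita and Oya proved that the valuations attached to two particular sequences of Schubert varieties compute the string parametrization and the Kashiwara embedding on every perfect basis with two positivity properties. We show that either property alone is enough, and that the choice between them may depend on the vertex of the Dynkin diagram. Under this weaker assumption we treat a larger class of sequences of Schubert varieties. We then decide when the assumption can be dropped altogether: the comparison holds for all perfect bases if and only if every simple factor of the group has Coxeter number at most 4. We also give a condition, not involving signs, under which the values on a perfect basis are determined by the crystal for every maximal chain of Schubert varieties.

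**Contents**

1. Introduction
2. Newton–Okounkov bodies and chains of Schubert varieties
3. Crystal bases and perfect bases
4. Perfect bases with one positivity property
5. Main result
6. Perfect bases stable under extremal minors
7. Arbitrary perfect bases

## 1. Introduction

A Newton–Okounkov body is most easily computed from a basis of the space of sections on which the valuation takes distinct values. For Schubert varieties, Kaveh [Kav] and Fujita–Naito [FN] showed that every perfect basis serves this purpose for two highest term valuations. The valuations defined by sequences of Schubert subvarieties are lowest term valuations, and they are harder to control. Fujita and Oya [FO1] computed two of them under positivity assumptions on the basis. In this paper we weaken these assumptions, enlarge the class of valuations, and determine the groups for which no assumption is needed.

Let $G$ be a simply-connected complex semisimple group with Borel subgroup $B$, Weyl group $W$, and Chevalley generators $e_i,f_i,h_i$, $i\in I$. Let $U^-$ be the unipotent radical of the opposite Borel subgroup, regarded as an open subset of $G/B$. Take a perfect basis $\{\Xi(b)\mid b\in\mathcal B(\infty)\}$ of $\mathbb C[U^-]$, and write $\Xi_w(b)$ for the restriction of $\Xi(b)$ to $U^-\cap X(w)$, where $X(w)$ is the Schubert variety of $w\in W$. For $i\in I$, consider the following properties:

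- (i)$_i$: $(-f_i)\cdot\Xi(b)\in\sum_{b'}\mathbb R_{\ge0}\,\Xi(b')$ for all $b$;
- (ii)$_i$: $\Xi(\tilde f_ib_\infty)\,\Xi(b)\in\sum_{b'}\mathbb R_{\ge0}\,\Xi(b')$ for all $b$.

Fix a reduced word $\mathbf i=(i_1,\dots,i_r)$ for $w$. A maximal chain $C$ from $w$ to $e$ in the Bruhat order deletes the letters of $\mathbf i$ one at a time. The corresponding Schubert varieties define a valuation $v_C$, whose coordinates we index by the positions in $\mathbf i$. Let $C_\le$ (resp., $C_\ge$) be the chain that always deletes the last (resp., first) letter. The main theorem of [FO1] assumes both (i)$_i$ and (ii)$_i$ for all $i$, and concludes that
$$v_{C_\le}(\Xi_w(b))=\Phi_{\mathbf i}(b),\qquad v_{C_\ge}(\Xi_w(b))=\Psi_{\mathbf i}(b)^{\rm op}\tag{1.1}$$
for all $b$ in the Demazure crystal $\mathcal B_w(\infty)$. Here $\Phi_{\mathbf i}$ is the string parametrization, $\Psi_{\mathbf i}$ is the Kashiwara embedding, and op reverses the coordinates.

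A sequence $\mathbf d\in\{L,R\}^r$ prescribes a way of reading $\mathbf i$ from its two ends. Using the operators $\tilde e_i$ at the left end and $\tilde e_i^*$ at the right end, we obtain a *two-sided string parametrization* $\Phi_{\mathbf i,\mathbf d}$ (Definition 3.3). We say that $C$ is *compatible* with $\mathbf d$ if, of any two positions carrying the same letter, the one read first by $\mathbf d$ is deleted last by $C$. Every chain whose deleted positions form an interval at each stage is compatible with some $\mathbf d$. This includes $C_\le$ and $C_\ge$.

**Theorem A.** *Assume that for each $i\in I$ at least one of* (i)$_i$ *and* (ii)$_i$ *holds. If $C$ is compatible with $\mathbf d$, then*
$$v_C(\Xi_w(b))=\Phi_{\mathbf i,\mathbf d}(b)\quad\text{for all } b\in\mathcal B_w(\infty).$$
*In particular, (1.1) holds.*

**Corollary.** *Let $\lambda$ be a dominant weight, and let $C$ be compatible with $\mathbf d$. The Newton–Okounkov body $\Delta(X(w),\mathcal L_\lambda,v_C)$ is the closure of $\bigcup_{n>0}\frac1n\Phi_{\mathbf i,\mathbf d}(\mathcal B_w(n\lambda))$.*

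The strongest conceivable statement would concern every perfect basis and every chain. The next theorem says exactly when it is true.

**Theorem B.** *The following conditions on $G$ are equivalent.*

- (a) *The equalities (1.1) hold for every perfect basis and all $w,\mathbf i,b$.*
- (b) *For every perfect basis and all $w,\mathbf i,C$, the values $v_C(\Xi_w(b))$, $b\in\mathcal B_w(\infty)$, are pairwise distinct.*
- (c) *The perfect basis of $\mathbb C[U^-]$ is unique up to rescaling its elements.*
- (d) *Every simple factor of $G$ is of type $A_1$, $A_2$, $A_3$ or $B_2$.*

On the way we prove a result for all chains (Theorem 6.2). If a perfect basis is compatible with Schubert varieties and stable under multiplication by extremal minors, then its values under every $v_C$ are distinct and are given by a formula in the crystal. We have not decided whether positivity alone implies the same conclusion for all chains; see Remark 7.5.

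Let us indicate the closest earlier work. Fujita and Oya [FO2] later related the valuations in (1.1) to cluster structures. Combined with the pointedness theorems of Kashiwara–Kim [KK] and Qin [Qin], this treats the upper global basis for all seeds. Theorems A and B address a different question, namely what the axioms of a perfect basis imply. The positivity properties hold for the basis of simple modules over Khovanov–Lauda–Rouquier algebras (the KLR-basis) [FO1, Proposition 4.2], and for the Mirković–Vilonen basis [BKK].

Uniqueness of the perfect basis in types $A_1,A_2,A_3$ is known [BKK, §2.3]. We include a short argument that also covers $B_2$ and products. The idea of modifying a perfect basis by an element with smaller string lengths appears in work of Baumann [Bau, §3.5] and Fei [Fei, §9], both of whom give examples in type $A_4$. For Theorem B we need modifications that change the order of vanishing along a Schubert divisor, in every type outside the list.

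Section 2 defines the valuations, and Section 3 collects facts on perfect bases. Section 4 contains the only step of Theorem A that uses positivity, and Section 5 completes its proof. Section 6 deals with arbitrary chains. Theorem B is proved in Section 7.

## 2. Newton–Okounkov bodies and chains of Schubert varieties

Let $P\supset P_+$ be the sets of integral and dominant integral weights. Write $\alpha_i$ for the simple roots, $\rho$ for the sum of the fundamental weights, and $c_{ij}=\langle\alpha_j,h_i\rangle$.

Put $A=\mathbb C[U^-]$ and $y_i(t)=\exp(tf_i)$. For $\phi\in A$ and a word $\mathbf i\in I^r$, not necessarily reduced, set
$$\phi_{\mathbf i}=\phi\big(y_{i_1}(t_1)\cdots y_{i_r}(t_r)\big)\in\mathbb C[t_1,\dots,t_r].$$
We grade $A$ by weights so that, if $\phi$ has weight $\mu$, then every monomial $t^{\mathbf a}$ of $\phi_{\mathbf i}$ satisfies $\sum_ka_k\alpha_{i_k}=-\mu$.

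Suppose that $\mathbf i$ is a reduced word for $w$. The product map $\mathbb C^r\to U^-\cap X(w)$ is then birational. We use it to identify $\mathbb C(X(w))$ with $\mathbb C(t_1,\dots,t_r)$, so that $\phi_{\mathbf i}$ is the restriction of $\phi$.

Let $C=(w=u_0>u_1>\dots>u_r=e)$ be a maximal chain in the Bruhat order. By the strong exchange property, there is a unique ordering $q_1,\dots,q_r$ of the positions such that deleting $q_1,\dots,q_m$ from $\mathbf i$ leaves a reduced word $\mathbf i^{m}$ for $u_m$. Vectors attached to $\mathbf i^m$ are regarded as elements of $\mathbb Z^r$, with zeros at the deleted positions.

**Definition 2.1.** For a nonzero polynomial $\psi\in\mathbb C[t_1,\dots,t_r]$, let $v_C(\psi)$ be the exponent $\mathbf a$ of a monomial of $\psi$ for which $(a_{q_1},\dots,a_{q_r})$ is lexicographically smallest. Extend $v_C$ to rational functions by $v_C(\psi/\psi')=v_C(\psi)-v_C(\psi')$.

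The hyperplane $t_{q_1}=0$ maps birationally to $X(u_1)$. Since $X(w)$ is normal, its local ring along $X(u_1)$ is a discrete valuation ring, and hence equals the local ring of this hyperplane. Thus the order of vanishing along $X(u_1)$ is the order in $t_{q_1}$. By induction, $(a_{q_1},\dots,a_{q_r})$ is the list of successive orders of vanishing along $X(u_1)\supset\dots\supset X(u_r)$, computed with the local equations $t_{q_1},\dots,t_{q_r}$.

For $\lambda\in P_+$, let $V(\lambda)$ be the irreducible module with highest weight vector $v_\lambda$. Let $\mathcal L_\lambda$ be the line bundle with $H^0(G/B,\mathcal L_\lambda)=V(\lambda)^*$, and $\tau_\lambda$ its lowest weight section.

**Definition 2.2.** The *Newton–Okounkov body* $\Delta(X(w),\mathcal L_\lambda,v_C)$ is the closure of
$$\bigcup_{n>0}\Big\{\tfrac1n\,v_C(s/\tau_\lambda^n)\ \Big|\ s\in H^0(X(w),\mathcal L_{n\lambda})\setminus\{0\}\Big\}.$$

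**Example 2.3.** Take $G=SL_4$, $\mathbf i=(2,1,3,2,1)$, and
$$C=(s_2s_1s_3s_2s_1>s_2s_3s_2s_1>s_2s_3s_1>s_2s_1>s_1>e).$$
Then $(q_1,\dots,q_5)=(2,4,3,1,5)$, and $C$ is compatible with every $\mathbf d$ that begins with $(L,R)$. The product of the first two subdiagonal matrix entries restricts to $(t_2+t_5)(t_1+t_4)$. Its lowest terms for $C_\le$, $C_\ge$ and $C$ are $t_1t_2$, $t_4t_5$ and $t_1t_5$, respectively.

## 3. Crystal bases and perfect bases

Define a derivation of $A$ by $(\partial_i\phi)(g)=\frac{d}{dt}\phi(y_i(t)g)|_{t=0}$. This is the action of $-f_i$. Let $p_i\in A$ be the additive character of $U^-$ with $p_i(y_j(t))=\delta_{ij}t$. Since $\partial_i$ is locally nilpotent and $\partial_ip_i=1$, we have
$$A=\bigoplus_{n\ge0}p_i^n\ker\partial_i.\tag{3.1}$$

The anti-automorphism of $U^-$ fixing every $y_i(t)$ induces an algebra involution $*$ of $A$, and $p_i^*=p_i$. For $\phi\ne0$, put $\varepsilon_i(\phi)=\max\{n\mid\partial_i^n\phi\ne0\}$ and $\varepsilon_i^*(\phi)=\varepsilon_i(\phi^*)$.

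As in [FO1, Definition 3.2], a *perfect basis* is a homogeneous, $*$-stable basis of $A$ that contains $1$ and has the following property. For each $i$ there is an injective map $\tilde e_i$, from the basis elements $\tau$ with $\partial_i\tau\neq0$ to the basis, such that
$$\partial_i\tau\in\mathbb C^\times\,\tilde e_i\tau+\ker\partial_i^{\,\varepsilon_i(\tau)-1}.$$
By a theorem of Berenstein–Kazhdan [BK], such a basis is canonically indexed by the crystal $\mathcal B(\infty)$. We call $b$ a *constituent* of $\phi$ if $\Xi(b)$ occurs in the expansion of $\phi$. A subspace of $A$ is *based* if it is spanned by basis elements.

We write $b\mapsto b^*$ for Kashiwara's involution, $\tilde e_i^*$ and $\varepsilon_i^*$ for the conjugates of $\tilde e_i$ and $\varepsilon_i$, and $\tilde e_i^{\max}b=\tilde e_i^{\varepsilon_i(b)}b$. If $\mathbf i$ is a reduced word for $w$, then $\mathcal B_w(\infty)$ consists of the elements $b$ with $\tilde e_{i_r}^{\max}\cdots\tilde e_{i_1}^{\max}b=b_\infty$. One has $\mathcal B_u(\infty)\subset\mathcal B_w(\infty)$ for $u\le w$ [Kas, §3]. We identify $\mathcal B_w(\lambda)$ with the set of $b\in\mathcal B_w(\infty)$ such that $\varepsilon_j^*(b)\le\langle\lambda,h_j\rangle$ for all $j$.

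**Proposition 3.1** (see [FO1, Section 3]; part (4) is due to Kaveh [Kav]). *Every perfect basis has the following properties.*

1. *The space $\ker\partial_i^{n+1}$ is spanned by the $\Xi(b)$ with $\varepsilon_i(b)\le n$, and $\partial_i^{\varepsilon_i(b)}\Xi(b)\in\mathbb C^\times\Xi(\tilde e_i^{\max}b)$.*
2. *$\Xi(b)^*=\Xi(b^*)$.*
3. *The functions $g\mapsto\langle\xi,gv_\lambda\rangle$, $\xi\in V(\lambda)^*$, form a subspace $A_\lambda\simeq V(\lambda)^*$. It is spanned by the $\Xi(b)$ with $\varepsilon_j^*(b)\le\langle\lambda,h_j\rangle$ for all $j$.*
4. *If $\mathbf i$ is a reduced word for $w$ and $b\in\mathcal B_w(\infty)$, then $\Xi_w(b)\neq0$, and its lexicographically largest exponent is $\Phi_{\mathbf i}(b)$.*

For a word $\mathbf i$, define linear forms
$$\sigma_k(\mathbf x)=x_k+\sum_{l<k}c_{i_ki_l}x_l,\qquad \sigma_k^*(\mathbf x)=x_k+\sum_{l>k}c_{i_ki_l}x_l .$$

**Proposition 3.2** ([Kas, §2], [NZ]). *Let $\mathbf i\in I^N$ be a reduced word for the longest element $w_0$, and put $\mathbf x=\Psi_{\mathbf i}(b)^{\rm op}$. Then*
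$$\varepsilon_i(b)=\max_{k:\,i_k=i}\sigma_k(\mathbf x),\qquad \varepsilon_i^*(b)=\max_{k:\,i_k=i}\sigma^*_k(\Phi_{\mathbf i}(b)).$$
*The operator $\tilde f_i$ adds $1$ to $x_k$, where $k$ is the largest position attaining the first maximum.*

**Definition 3.3.** Let $\mathbf i\in I^r$ be any word, and let $\mathbf d\in\{L,R\}^r$. Define $k_1,\dots,k_r$ recursively: $k_m$ is the smallest position not yet chosen if $d_m=L$, and the largest if $d_m=R$. For $b=b^{(0)}\in\mathcal B(\infty)$ and $m=1,\dots,r$, put $i=i_{k_m}$ and
$$a_{k_m}=\varepsilon_i(b^{(m-1)}),\qquad b^{(m)}=\tilde e_i^{\,a_{k_m}}b^{(m-1)}$$
if $d_m=L$. If $d_m=R$, use $\varepsilon_i^*$ and $\tilde e_i^*$ instead. Set
$$\Phi_{\mathbf i,\mathbf d}(b)=(a_1,\dots,a_r),\qquad \mathcal B_{\mathbf i,\mathbf d}=\{b\mid b^{(r)}=b_\infty\}.$$

The map $\Phi_{\mathbf i,\mathbf d}$ is injective on $\mathcal B_{\mathbf i,\mathbf d}$, because each step can be undone. For a reduced word, the constant sequences $(L,\dots,L)$ and $(R,\dots,R)$ give $\Phi_{\mathbf i}$ and $\Psi_{\mathbf i}^{\rm op}$.

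Following Lauda–Vazirani [LV], put
$$\operatorname{jump}_i(b)=\varepsilon_i(b)+\varepsilon_i^*(b)+\langle\operatorname{wt}b,h_i\rangle .$$
If we take $i_N=i$ in Proposition 3.2, then $x_N=\varepsilon_i^*(b)$ and $\operatorname{jump}_i(b)=\varepsilon_i(b)-\sigma_N(\mathbf x)$. It follows that
$$\operatorname{jump}_i(b)\ge0,\qquad \operatorname{jump}_i(\tilde f_ib)=\max\{\operatorname{jump}_i(b)-1,\,0\}.\tag{3.2}$$

The next lemma shows that a basis element with zero jump is determined by the top of its $i$-string. It needs no positivity. For the KLR-basis, part (1) is contained in [LV].

**Lemma 3.4.** *Take any perfect basis, and assume that $\operatorname{jump}_i(b)=0$. Put $b_0=\tilde e_i^{\max}b$.*

1. *We have $p_i\,\Xi(b)\in\mathbb C^\times\Xi(\tilde f_ib)$.*
2. *For every word $\mathbf i$, each monomial of $\Xi(b)_{\mathbf i}$ is divisible by a monomial of $\Xi(b_0)_{\mathbf i}$.*

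*Proof.* Put $n=\varepsilon_i(b)$. We first show that a function $\phi$ of weight $\operatorname{wt}b$ lies in $\mathbb C^\times\Xi(b)$ as soon as
$$\varepsilon_i^*(\phi)\le\varepsilon_i^*(b)\quad\text{and}\quad\partial_i^n\phi\in\mathbb C^\times\Xi(b_0).\tag{3.3}$$
Indeed, every constituent $b'$ of $\phi$ has $\varepsilon_i(b')\le n$ and $\varepsilon_i^*(b')\le\varepsilon_i^*(b)$. Both are equalities, because $\operatorname{jump}_i(b')\ge0$. The elements $\tilde e_i^nb'$ are therefore distinct constituents of $\partial_i^n\phi$, which forces $b'=b$.

By (3.2), the element $\tilde f_ib$ has zero jump, and hence $\varepsilon_i^*(\tilde f_ib)=\varepsilon_i^*(b)+1$. The Leibniz rule shows that $p_i\Xi(b)$ satisfies (3.3) for $\tilde f_ib$. This proves (1).

For (2), define $\lambda\in P_+$ by $\langle\lambda,h_j\rangle=\varepsilon_j^*(b)$ for all $j$. On $A_\lambda\simeq V(\lambda)^*$, the operator $\partial_i$ is the transpose of $f_i$. In particular $\Xi(b_0)\in A_\lambda$. Let $E$ be the transpose of $e_i$.

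We have $\partial_i\Xi(b_0)=0$, and $\langle\lambda+\operatorname{wt}b_0,h_i\rangle=n$ because the jump of $b$ vanishes. The representation theory of $\mathfrak{sl}_2$ gives $\partial_i^nE^n\Xi(b_0)=(n!)^2\,\Xi(b_0)$. Thus $E^n\Xi(b_0)\in A_\lambda$ satisfies (3.3), and so it is a nonzero multiple of $\Xi(b)$.

Finally, let $\phi\in A_\lambda$ correspond to $\xi$. The coefficient of $t^{\mathbf a}$ in $\phi_{\mathbf i}$ is $\langle\xi,f^{(\mathbf a)}v_\lambda\rangle$, where $f^{(\mathbf a)}=f_{i_1}^{(a_1)}\cdots f_{i_r}^{(a_r)}$ is a product of divided powers. The vector $e_if^{(\mathbf a)}v_\lambda$ is a linear combination of vectors $f^{(\mathbf a')}v_\lambda$, where $\mathbf a'$ is obtained by lowering one entry of $\mathbf a$ by $1$. Hence every monomial of $(E\phi)_{\mathbf i}$ is divisible by a monomial of $\phi_{\mathbf i}$. Applying this $n$ times proves (2). ∎

**Lemma 3.5.** *Fix $i\in I$ and a weight $\mu$. For all sufficiently large $n$, every $b\in\mathcal B(\infty)$ of weight $\mu-n\alpha_i$ has $\operatorname{jump}_i(b)=0$.*

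*Proof.* By (3.1), $\ker\partial_i\simeq A/(p_i)$ as graded spaces. The right side is a polynomial ring on generators whose weights are the negative roots other than $-\alpha_i$. Its part with weights in $\mu+\mathbb Z\alpha_i$ is therefore finite-dimensional. So only finitely many $i$-strings have weights in $\mu+\mathbb Z\alpha_i$. By (3.2), each of them contains only finitely many elements with positive jump. ∎

## 4. Perfect bases with one positivity property

The following proposition allows us to add one letter to a word. It plays the role that passing to the $\mathfrak{sl}_2$-span of a Demazure module plays in [Kas, §3] and [FO1, Proposition 4.4].

**Proposition 4.1.** *Let $\mathbf j=(i_2,\dots,i_r)$ and $\mathbf i=(i,i_2,\dots,i_r)$. Let $\mathfrak m\subset\mathbb C[t_2,\dots,t_r]$ be a monomial ideal, possibly zero, and put*
$$M=\{\phi\in A\mid\phi_{\mathbf j}\in\mathfrak m\},\qquad K=\{\phi\in A\mid\phi_{\mathbf i}\in\mathfrak m[t_1]\}.$$
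*Assume that $M$ is based, and that* (i)$_i$ *or* (ii)$_i$ *holds. Then $K$ is spanned by the $\Xi(b)$ such that $\Xi(\tilde e_i^{\max}b)\in M$.*

*Proof.* Write $p=p_i$ and $\partial=\partial_i$, and let $K'$ be the span in the statement. By Taylor's formula,
$$K=\{\phi\mid\partial^k\phi\in M\text{ for all }k\ge0\}.\tag{4.1}$$
We claim that
$$K=\bigoplus_{n\ge0}p^n\,(M\cap\ker\partial).\tag{4.2}$$
The inclusion $\supset$ holds because $M$ is an ideal. Conversely, suppose that $\phi=\sum_{n\le d}p^n\psi_n$ lies in $K$, with $\psi_n\in\ker\partial$. Then $d!\,\psi_d=\partial^d\phi\in M$. We subtract $p^d\psi_d$ and use induction on $d$.

The space $M\cap\ker\partial$ is based. Let $S\subset\mathcal B(\infty)$ index its basis. Then $K$ and $K'$ have the bases
$$\{p^n\Xi(b_0)\mid b_0\in S,\ n\ge0\}\quad\text{and}\quad\{\Xi(\tilde f_i^nb_0)\mid b_0\in S,\ n\ge0\}.$$
Hence they have the same dimension in every weight. By (4.1), a basis element that lies in $K$ also lies in $K'$. It therefore suffices to prove that $K$ is based. So we fix $b_0\in S$, $n\ge0$, and a constituent $b$ of $p^n\Xi(b_0)$, and we show that $\Xi(b)\in K$.

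*Suppose that* (ii)$_i$ *holds.* By Lemma 3.5, we can choose $m$ such that all elements of weight $\mu=\operatorname{wt}b-m\alpha_i$ have zero jump. Since $\mathfrak m[t_1]$ is a monomial ideal, Lemma 3.4 (2) gives $K'_\mu\subset K_\mu$. The dimensions agree, so $K_\mu=K'_\mu$ is based.

The element $\Xi(\tilde f_ib_\infty)$ is a nonzero multiple of $p$. By (ii)$_i$, no cancellation occurs when we multiply $\Xi(b_0)$ by it repeatedly. Thus every constituent of $p^m\Xi(b)$ is a constituent of $p^{m+n}\Xi(b_0)\in K_\mu$. It follows that $p^m\Xi(b)\in K$. Now (3.1) and (4.2) give $\Xi(b)\in K$.

*Suppose that* (i)$_i$ *holds.* We first show that $p^n\Xi(b_0)$ has nonnegative coefficients in the basis. By (i)$_i$, the function $\partial^m\Xi(\tilde f_i^mb_0)$ is a positive multiple of $\Xi(b_0)$. Let $\phi_m$ be the positive multiple of $\Xi(\tilde f_i^mb_0)$ with $\partial^m\phi_m=m!\,\Xi(b_0)$.

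Put $m_0=\operatorname{jump}_i(b_0)$. By (3.2) and Lemma 3.4 (1), we have $\phi_{m+1}=p\,\phi_m$ for $m\ge m_0$. Hence
$$\phi_m=\sum_{k=0}^{m_0}p^{m-k}\psi_k\qquad(m\ge m_0),$$
where the $\psi_k\in\ker\partial$ do not depend on $m$, and $\psi_0=\Xi(b_0)$. For $m\ge\max\{m_0,n\}$ we obtain
$$\frac{n!}{m!}\,\partial^{m-n}\phi_m=\sum_{k=0}^{\min\{m_0,n\}}\frac{(m-k)!}{m!}\,\frac{n!}{(n-k)!}\;p^{n-k}\psi_k .$$
The left side has nonnegative coefficients by (i)$_i$. The right side lies in a fixed finite-dimensional weight space, and it converges to $p^n\Xi(b_0)$ as $m\to\infty$. Thus $p^n\Xi(b_0)$ has nonnegative coefficients.

Using (i)$_i$ again, we see that every constituent of $\partial^k\Xi(b)$ is a constituent of $\partial^k(p^n\Xi(b_0))\in M$. Since $M$ is based, $\partial^k\Xi(b)\in M$ for all $k$. By (4.1), $\Xi(b)\in K$. ∎

## 5. Main result

Let $\mathbf i$, $\mathbf d$ and $k_1,\dots,k_r$ be as in Definition 3.3. Define a partial order on $\mathbb Z_{\ge0}^r$ by declaring $\mathbf a\trianglelefteq\mathbf a'$ if
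$$\sum_{l\ge m,\ i_{k_l}=j}a_{k_l}\ \le\sum_{l\ge m,\ i_{k_l}=j}a'_{k_l}\qquad\text{for all }1\le m\le r\text{ and }j\in I.\tag{5.1}$$
Theorem A is a consequence of the following statement, in which the word need not be reduced.

**Theorem 5.1.** *Assume that for each $i\in I$ at least one of* (i)$_i$ *and* (ii)$_i$ *holds. Let $\mathbf i\in I^r$ and $\mathbf d\in\{L,R\}^r$. If $b\notin\mathcal B_{\mathbf i,\mathbf d}$, then $\Xi(b)_{\mathbf i}=0$. If $b\in\mathcal B_{\mathbf i,\mathbf d}$ and $\mathbf a=\Phi_{\mathbf i,\mathbf d}(b)$, then*
$$\Xi(b)_{\mathbf i}\in\mathbb C^\times t^{\mathbf a}+\sum_{\mathbf a'\,\rhd\,\mathbf a}\mathbb C\,t^{\mathbf a'}.$$

We first derive its consequences, keeping its hypothesis. Call $Z\subset\mathbb Z^r_{\ge0}$ an *upper set* if $\mathbf a\in Z$ and $\mathbf a\trianglelefteq\mathbf a'$ imply $\mathbf a'\in Z$. The monomials with exponents in an upper set $Z$ span an ideal $\mathfrak m_Z$.

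**Corollary 5.2.** *For an upper set $Z$, the space $\{\phi\mid\phi_{\mathbf i}\in\mathfrak m_Z\}$ is spanned by the $\Xi(b)$ such that $b\notin\mathcal B_{\mathbf i,\mathbf d}$ or $\Phi_{\mathbf i,\mathbf d}(b)\in Z$.*

*Proof.* These elements lie in the space. Let $\phi$ be a nonzero linear combination of the remaining ones. Choose a constituent $b$ for which $\mathbf a=\Phi_{\mathbf i,\mathbf d}(b)$ is minimal. Since $\Phi_{\mathbf i,\mathbf d}$ is injective, no other constituent contributes to $t^{\mathbf a}$. So this monomial occurs in $\phi_{\mathbf i}$, and $\phi_{\mathbf i}\notin\mathfrak m_Z$. ∎

*Proof of Theorem A and its Corollary.* By Theorem 5.1, the set $\mathcal B_{\mathbf i,\mathbf d}$ does not depend on $\mathbf d$. For a reduced word it is therefore $\mathcal B_w(\infty)$.

Let $\mathbf a=\Phi_{\mathbf i,\mathbf d}(b)$, and let $\mathbf a'\ne\mathbf a$ be another exponent of $\Xi_w(b)$. Among the positions where they differ, let $k_m$ be the first one deleted by $C$. By compatibility, all positions $k_l$ with $l>m$ and $i_{k_l}=i_{k_m}$ are deleted earlier, so $\mathbf a$ and $\mathbf a'$ agree there. Then (5.1) gives $a_{k_m}<a'_{k_m}$. Hence $v_C(\Xi_w(b))=\mathbf a$.

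The map $H^0(G/B,\mathcal L_{n\lambda})\to H^0(X(w),\mathcal L_{n\lambda})$ is surjective, so the functions $s/\tau_\lambda^n$ are the restrictions of the elements of $A_{n\lambda}$. By Proposition 3.1 (3) and Theorem 5.1, they are spanned by the $\Xi_w(b)$ with $b\in\mathcal B_w(n\lambda)$. These have distinct values, so no other values occur. Applying this to the KLR-basis proves the Corollary. ∎

Along a single Schubert divisor, no compatibility condition is needed.

**Corollary 5.3.** *Let $X(u)\subset X(w)$ be any Schubert divisor, obtained by deleting the position $q$ from $\mathbf i$. Choose $\mathbf d$ with $k_r=q$. For $b\in\mathcal B_w(\infty)$, the order of vanishing of $\Xi_w(b)$ along $X(u)$ is the $q$-th coordinate of $\Phi_{\mathbf i,\mathbf d}(b)$. Every symbolic power of the ideal of $X(u)$ in $\mathbb C[U^-\cap X(w)]$ is spanned by elements $\Xi_w(b)$.*

*Proof.* For $m=r$, (5.1) gives $a_q\le a'_q$. Apply Theorem 5.1, and Corollary 5.2 with $Z=\{\mathbf a\mid a_q\ge n\}$. ∎

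*Proof of Theorem 5.1.* We use induction on $r$. For $r=0$, the assertion is that $\Xi(b)$ vanishes at the identity unless $b=b_\infty$. This follows from homogeneity.

Let $r>0$. By Proposition 3.1 (2), the assertion is unchanged if we reverse $\mathbf i$, interchange $L$ and $R$, and replace $b$ by $b^*$. We may thus assume that $d_1=L$. Write $\mathbf i=(i,\mathbf j)$, $\mathbf d=(L,\mathbf d')$ and $b_0=\tilde e_i^{\max}b$. Then $b\in\mathcal B_{\mathbf i,\mathbf d}$ if and only if $b_0\in\mathcal B_{\mathbf j,\mathbf d'}$. By induction, the theorem and hence Corollary 5.2 hold for $(\mathbf j,\mathbf d')$. So Proposition 4.1 applies to $\mathfrak m_Z$ for every upper set $Z\subset\mathbb Z_{\ge0}^{r-1}$.

If $b_0\notin\mathcal B_{\mathbf j,\mathbf d'}$, we take $Z=\emptyset$ and obtain $\Xi(b)_{\mathbf i}=0$.

Otherwise $\mathbf a=(\varepsilon_i(b),\bar{\mathbf a})$ with $\bar{\mathbf a}=\Phi_{\mathbf j,\mathbf d'}(b_0)$. We take $Z=\{\mathbf c\mid\bar{\mathbf a}\trianglelefteq\mathbf c\}$ and obtain $\Xi(b)_{\mathbf i}\in\mathfrak m_Z[t_1]$. This says that every exponent $\mathbf a'$ of $\Xi(b)_{\mathbf i}$ satisfies (5.1) for $m\ge2$. For $m=1$, (5.1) is an equality by homogeneity. Finally, the coefficient of $t_1^{\varepsilon_i(b)}$ in $\Xi(b)_{\mathbf i}$ is a nonzero multiple of $\Xi(b_0)_{\mathbf j}$. Hence $t^{\mathbf a}$ occurs. ∎

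## 6. Perfect bases stable under extremal minors

Let $\mathbf i$ be a reduced word for $w$. Put $\beta_k=s_{i_r}\cdots s_{i_{k+1}}\alpha_{i_k}$. These are the positive roots that $w$ makes negative. For $\lambda\in P$, set
$$\mathbf m_{\mathbf i}(\lambda)=\big(\langle\lambda,\beta_1^\vee\rangle,\dots,\langle\lambda,\beta_r^\vee\rangle\big).$$

For $\lambda\in P_+$, the *extremal minor* $D_{w\lambda,\lambda}(g)$ is the coefficient of the extremal vector $v_{w\lambda}=f^{(\mathbf m_{\mathbf i}(\lambda))}v_\lambda$ in $gv_\lambda$. It has no zero on the cell $U^-\cap BwB$, and this cell contains the image of $(\mathbb C^\times)^r$. Hence its restriction is a monomial, necessarily $t^{\mathbf m_{\mathbf i}(\lambda)}$. Consequently, $t^{\mathbf m_{\mathbf i}(\lambda)}$ is an invertible function on the cell for every $\lambda\in P$.

Consider the following property of a perfect basis.

- **(M)** For every $w\in W$, we have $\Xi_w(b)=0$ if $b\notin\mathcal B_w(\infty)$. If $b\in\mathcal B_w(\infty)$ and $\lambda\in P_+$, then $D_{w\lambda,\lambda}\,\Xi_w(b)\in\mathbb C^\times\Xi_w(b')$ for some $b'\in\mathcal B_w(\infty)$.

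The upper global basis has property (M) in all types. The first part is due to Kashiwara [Kas, §3.2]. The second is the specialization at $q=1$ of the multiplicative property in [Kim] and [KO, Section 4].

**Definition 6.1.** Let $C=(u_0>\dots>u_r)$ be a maximal chain from $w$ to $e$, and let $b_0=b\in\mathcal B_w(\infty)$. A *$C$-decomposition* of $b$ consists of weights $\lambda_m\in P$ and elements $b_m\in\mathcal B_{u_m}(\infty)$, $1\le m\le r$, such that
$$\Phi_{\mathbf i^{m-1}}(b_{m-1})=\mathbf m_{\mathbf i^{m-1}}(\lambda_m)+\Phi_{\mathbf i^{m-1}}(b_m).$$

This notion involves only the crystal.

**Theorem 6.2.** *Take a perfect basis with property* (M), *and let $C$ be any maximal chain from $w$ to $e$. Every $b\in\mathcal B_w(\infty)$ has a $C$-decomposition, and for each such decomposition,*
$$v_C(\Xi_w(b))=\sum_{m=1}^r\mathbf m_{\mathbf i^{m-1}}(\lambda_m).$$
*These values are pairwise distinct as $b$ runs over $\mathcal B_w(\infty)$.*

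We need the fact, due to Dyer [Dy], that Bruhat covers give extreme rays of the cone of inversions. Here is a direct proof.

**Lemma 6.3.** *Suppose that deleting the position $q$ from $\mathbf i$ leaves a reduced word. Then there is $\kappa\in P$ with $\langle\kappa,\beta_q^\vee\rangle=0$ and $\langle\kappa,\beta_l^\vee\rangle>0$ for all $l\ne q$.*

*Proof.* Put $\beta=\beta_q$ and $u=ws_\beta$. The root $u\beta=s_{i_1}\cdots s_{i_{q-1}}\alpha_{i_q}$ is positive. Set
$$\kappa=\langle\rho,u\beta^\vee\rangle\,\rho-\langle\rho,\beta^\vee\rangle\,u^{-1}\rho .$$
Then $\langle\kappa,\beta^\vee\rangle=0$, and $\langle\kappa,\gamma^\vee\rangle>0$ for every positive root $\gamma$ with $u\gamma<0$. These roots are $\beta_l$ for $l>q$, and $s_\beta\beta_l$ for $l<q$. Since $s_\beta\kappa=\kappa$, the lemma follows. ∎

*Proof of Theorem 6.2.* Abbreviate $\Phi=\Phi_{\mathbf i}$ and $\mathbf m=\mathbf m_{\mathbf i}$. By (M) and Proposition 3.1 (4), the $\Xi_w(c)$ with $c\in\mathcal B_w(\infty)$ form a basis of $\mathbb C[U^-\cap X(w)]$. For dominant $\lambda$, multiplication by $t^{\mathbf m(\lambda)}$ sends $\Xi_w(c)$ to a multiple of the basis element with string parametrization $\Phi(c)+\mathbf m(\lambda)$.

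Write an arbitrary $\lambda\in P$ as $\lambda_+-\lambda_-$ with $\lambda_\pm\in P_+$. For $b,b'\in\mathcal B_w(\infty)$ we then get
$$\Phi(b)=\mathbf m(\lambda)+\Phi(b')\iff\Xi_w(b)\in\mathbb C^\times\,t^{\mathbf m(\lambda)}\,\Xi_w(b').\tag{6.1}$$
Moreover, if $t^{-\mathbf m(\lambda)}\Xi_w(b)$ is regular on $U^-\cap X(w)$, then it is a multiple of a basis element. Indeed, multiplication by $t^{\mathbf m(\lambda_+)}$ preserves the number of terms in its expansion, and the result $t^{\mathbf m(\lambda_-)}\Xi_w(b)$ has only one term.

We now use induction on $r$, the case $r=0$ being trivial. Put $q=q_1$, $u=u_1$, and $C'=(u_1>\dots>u_r)$. Choose $\kappa$ as in Lemma 6.3, and $\mu\in P$ with $\langle\mu,\beta_q^\vee\rangle=1$. Let $n$ be the order of vanishing of $\Xi_w(b)$ along $X(u)$, and put $\lambda=n\mu-d\kappa$ with $d$ a large integer.

The function $t^{-\mathbf m(\lambda)}\Xi_w(b)$ is regular on the cell. It has order $0$ along $X(u)$, and positive order along every other Schubert divisor. By normality it is regular on $U^-\cap X(w)$. Hence it is a multiple of some $\Xi_w(b_1)$, and $b_1\in\mathcal B_u(\infty)$ because it does not vanish identically on $X(u)$. By (6.1) and induction, $b$ has a $C$-decomposition.

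For an arbitrary $C$-decomposition, (6.1) and $\Xi_u(b_1)\ne0$ give
$$v_C(\Xi_w(b))=\mathbf m(\lambda_1)+v_{C'}(\Xi_u(b_1)).\tag{6.2}$$
The asserted formula follows by induction.

Finally, suppose that $b$ and $\bar b$ have the same value. They then have the same order $n$, so the construction above can be carried out for both with the same $\lambda$. By (6.2) and induction, $b_1=\bar b_1$. Hence $\Phi(b)=\Phi(\bar b)$, and $b=\bar b$. ∎

## 7. Arbitrary perfect bases

We recall the description of $\mathcal B(\infty)$ in type $A_\ell$ by multisegments $b=\sum_{1\le k\le l\le\ell}n_{kl}[k,l]$ (see [Rei], [CT]). The segment $[k,l]$ has weight $-(\alpha_k+\dots+\alpha_l)$. With the convention that undefined entries are zero,
$$\varepsilon_j(b)=\max_{1\le k\le j}\sum_{l=1}^k(n_{lj}-n_{l-1,j-1}),\qquad \varepsilon_j^*(b)=\max_{j\le k\le\ell}\sum_{l=k}^{\ell}(n_{jl}-n_{j+1,l+1}).\tag{7.1}$$
The reflection $[k,l]\mapsto[\ell+1-l,\ell+1-k]$ interchanges $\varepsilon_j$ and $\varepsilon^*_{\ell+1-j}$.

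The operator $\tilde e_j$ removes the endpoint of a segment ending at $j$. If no segment ends at $j-1$, then $\tilde e_j^{\max}$ does this to all segments ending at $j$. Hence the last coordinate of $\Phi_{\mathbf i}(b)$ is $n_{1\ell}$ for the word $\mathbf i=(1;2,1;\dots;\ell,\dots,1)$.

**Proposition 7.1.** *If every simple factor of $G$ is of type $A_1$, $A_2$, $A_3$ or $B_2$, then any two perfect bases agree up to scalars.*

*Proof.* Let $\Xi,\Xi'$ be perfect bases. Suppose that $\Xi'(b)\notin\mathbb C\,\Xi(b)$, with $b$ of minimal height. Let $b'\ne b$ occur in the expansion of $\Xi'(b)$ in the basis $\Xi$. Then $\operatorname{wt}b'=\operatorname{wt}b$ and $\varepsilon_i(b')\le\varepsilon_i(b)$.

If $\varepsilon_i(b')=\varepsilon_i(b)=n>0$, then applying $\partial_i^n$ shows that $\Xi(\tilde e_i^nb')$ occurs in $\Xi'(\tilde e_i^nb)$. This contradicts minimality. The same argument applies to $\varepsilon_i^*$. Thus each of the functions $\eta\in\{\varepsilon_i,\varepsilon_i^*\mid i\in I\}$ satisfies
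$$\eta(b')<\eta(b)\quad\text{or}\quad\eta(b')=\eta(b)=0.\tag{7.2}$$

We show that (7.2) and equality of weights force $b=b'$. This can be checked in each simple factor separately. The crystals of types $A_1$ and $A_2$ embed in that of type $A_3$, compatibly with these functions. So two cases remain.

*Type $A_3$.* Let $x,y,z$ be the changes in $n_{11},n_{13},n_{33}$ from $b$ to $b'$. The changes in $n_{12},n_{23},n_{22}$ are then $-x-y$, $-y-z$, $x+y+z$. Since $\varepsilon_1=n_{11}$ and $\varepsilon_3^*=n_{33}$, we have $x,z\le0$. By the reflection symmetry, we may assume that $x\le z$.

The two linear forms defining $\varepsilon_2$ in (7.1) change by $-x-y$ and $z-x$. If $x+y<0$, then $\varepsilon_2(b')\ge\varepsilon_2(b)$ and $\varepsilon_2(b')\ge n'_{12}>0$, contrary to (7.2). Hence $y\ge-x\ge0$.

The three forms defining $\varepsilon_1^*$ change by $y$, $y+z-x$ and $-x$, all of which are nonnegative. So $\varepsilon_1^*$ vanishes on both $b$ and $b'$. This gives $n_{13}=n'_{13}=0$, hence $y=0$, and then $x=z=0$.

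*Type $B_2$.* Let $c_{12}=-2$, $c_{21}=-1$, and $\Phi_{(1,2,1,2)}(b)=(a_1,a_2,a_3,a_4)$. By [Lit, §2] and Proposition 3.2,
$$\begin{aligned}\varepsilon_1&=a_1, &\varepsilon_2&=\max\{a_4,\ a_3-a_2,\ a_2-a_1\},\\ \varepsilon_1^*&=\max\{a_3-2a_4,\ a_1-2a_2+2a_3-2a_4\},\quad &\varepsilon_2^*&=\max\{a_4,\ a_2-a_3+2a_4\},\end{aligned}$$
and $a_3\ge2a_4\ge0$ on the whole crystal. The change from $b$ to $b'$ has the form $(x,y,-x,-y)$ with $x\le0$.

The forms defining $\varepsilon_2$ change by $-y$, $-x-y$, $y-x$. Those defining $\varepsilon_2^*$ change by $-y$, $x-y$. If $y<0$, then one of these two functions does not decrease, while both are at least $a_4'>0$ on $b'$. This contradicts (7.2), so $y\ge0$.

The forms defining $\varepsilon_1^*$ now change by $2y-x\ge0$ and $-x\ge0$. Hence $\varepsilon_1^*$ vanishes on both elements, and so does $a_3-2a_4$. Thus $2y-x=0$, which gives $x=y=0$. ∎

**Proposition 7.2.** *Let $G$ be simple with Coxeter number $h\ge5$. There are a reduced word $\mathbf i\in I^N$ for $w_0$ and elements $b,b'\in\mathcal B(\infty)$ of the same weight such that*
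$$\varepsilon_i(b')<\varepsilon_i(b),\quad\varepsilon_i^*(b')<\varepsilon_i^*(b)\quad\text{for all }i\in I,\qquad\Phi_{\mathbf i}(b')_N<\Phi_{\mathbf i}(b)_N .$$

*Proof.* If $h=5$, then $G$ is of type $A_4$. Take $\mathbf i=(1,2,1,3,2,1,4,3,2,1)$ and
$$\begin{aligned}b&=[1,1]+5[2,2]+5[3,3]+[4,4]+2[1,2]+2[3,4]+[1,3]+[2,4]+[1,4],\\ b'&=5[1,2]+5[2,3]+5[3,4].\end{aligned}$$
Both have weight $-(5\alpha_1+10\alpha_2+10\alpha_3+5\alpha_4)$. By (7.1), the vector $(\varepsilon_1,\dots,\varepsilon_4)$ equals $(1,6,1,3)$ on $b$ and $(0,5,0,0)$ on $b'$. Both multisegments are fixed by the reflection, which gives the inequalities for the $\varepsilon_i^*$. The last string coordinates are $1$ and $0$.

Now let $h\ge6$. Split $I=I_+\sqcup I_-$ into two sets of pairwise nonadjacent vertices. Listing $I_+,I_-,I_+,\dots$ in $h$ blocks gives a reduced word $\mathbf i$ for $w_0$. The first $|I|$ positions contain each letter once, and so do the last $|I|$ positions. Since $h\ge6$, each letter also occurs between these two groups.

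If the letter $i_k$ occurs again after $k$, let $k^+$ be its next position, and put
$$\nu_k(\mathbf a)=a_k+a_{k^+}+\sum_{k<l<k^+}c_{i_ki_l}a_l=\sigma_{k^+}(\mathbf a)-\sigma_k(\mathbf a)=\sigma_k^*(\mathbf a)-\sigma_{k^+}^*(\mathbf a).$$
Let $\Gamma$ be the set of $\mathbf a\in\mathbb Z_{\ge0}^N$ with all $\nu_k(\mathbf a)\le0$. This is the cone that Lusztig introduced in his study of tight monomials [Lus]. For $\mathbf a\in\Gamma$, put $b(\mathbf a)=\tilde f_{i_1}^{a_1}\cdots\tilde f_{i_N}^{a_N}b_\infty$. We claim that
$$\Phi_{\mathbf i}(b(\mathbf a))=\Psi_{\mathbf i}(b(\mathbf a))^{\rm op}=\mathbf a.\tag{7.3}$$

Consider $\mathbf x=(0,\dots,0,n,a_{k+1},\dots,a_N)$ with $0\le n\le a_k$. We have $\sigma_l(\mathbf x)=0$ for $l<k$, and $\sigma_k(\mathbf x)=n$. For $l>k$ with $i_l=i_k$, we have $\sigma_l(\mathbf x)\le n-(a_k-n)$. By Proposition 3.2, an element with Kashiwara coordinates $\mathbf x$ has $\varepsilon_{i_k}=n$, and for $n<a_k$ the operator $\tilde f_{i_k}$ raises its $k$-th coordinate. Descending induction on $k$ proves (7.3).

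It follows that $\varepsilon_i(b(\mathbf a))=\sigma_k(\mathbf a)$, where $k$ is the first position of the letter $i$. Likewise $\varepsilon_i^*(b(\mathbf a))=\sigma^*_k(\mathbf a)$, where $k$ is its last position. The former $|I|$ linear forms are unitriangular in the first $|I|$ coordinates, and the latter are unitriangular in the last $|I|$ coordinates.

We can therefore choose $\boldsymbol\delta\in\mathbb Z^N$ on which all these $2|I|$ forms take the value $-1$. Adjusting the middle coordinates, we can also arrange that $\sum_k\delta_k\alpha_{i_k}=0$. Note that $\delta_N=\sigma_N^*(\boldsymbol\delta)=-1$.

It remains to find $\mathbf a$ with $\mathbf a,\mathbf a+\boldsymbol\delta\in\Gamma$. The forms $\nu_k$ are unitriangular, so there is $\mathbf a\in\mathbb Z^N$ with $\nu_k(\mathbf a)=-|\nu_k(\boldsymbol\delta)|$ for all $k$. The vector $\mathbf m_{\mathbf i}(\rho)$ has positive entries. It satisfies $\sigma_k^*(\mathbf m_{\mathbf i}(\rho))=\langle\rho,h_{i_k}\rangle=1$, so every $\nu_k$ vanishes on it. After adding a large multiple of it to $\mathbf a$, both $\mathbf a$ and $\mathbf a+\boldsymbol\delta$ lie in $\Gamma$. Then $b=b(\mathbf a)$ and $b'=b(\mathbf a+\boldsymbol\delta)$ have the required properties. ∎

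*Proof of Theorem B.* Proposition 7.1 shows that (d) implies (c). Under (c), every perfect basis is a rescaling of the KLR-basis and also of the upper global basis. Theorems A and 6.2 then give (a) and (b).

Assume that (d) fails. We show that both (a) and (b) fail. First let $G$ be simple, so that $h\ge5$. Take $\mathbf i,b,b'$ from Proposition 7.2. Let $\Xi$ be the KLR-basis, and define
$$\Xi'(c)=\Xi(c)+\delta_{c,b}\,\Xi(b')+\delta_{c,b^*}\,\Xi(b'^*)\qquad(c\in\mathcal B(\infty)).$$
The sum $\sum_i(\varepsilon_i+\varepsilon_i^*)$ is smaller on $b'$ and $b'^*$ than on $b$ and $b^*$. Hence $\Xi'$ is a basis, and it agrees with $\Xi$ at $b'$ and $b'^*$. It is homogeneous and $*$-stable. For all $c$ and $i$, the strict inequalities give
$$\Xi'(c)-\Xi(c)\in\ker\partial_i^{\,\varepsilon_i(c)}.$$
Therefore $\Xi'$ is a perfect basis, with the same indexing by $\mathcal B(\infty)$.

Take $w=w_0$ and $C=C_\le$, which compares the $N$-th coordinates first. By Theorem A, the elements $\Xi(c)$ have the distinct values $\Phi_{\mathbf i}(c)$, and the value of $\Xi(b')$ is smaller than that of $\Xi(b)$. Thus $v_C(\Xi'(b))$ equals $v_C(\Xi'(b'))$ or $v_C(\Xi'(b'^*))$, and it differs from $\Phi_{\mathbf i}(b)$. This violates (a) and (b).

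For general $G$, perform this construction in a simple factor with $h\ge5$, and take the tensor product with perfect bases of the other factors. The result is a perfect basis. It violates (a) and (b) at the longest element of the chosen factor. ∎

**Remark 7.3.** The failure already occurs in the order of vanishing along a Schubert divisor. So Corollary 5.3 is also false for arbitrary perfect bases outside the list (d).

**Remark 7.4.** Every element of $\Xi'$ is a sum of KLR-basis elements, so all the polynomials $\Xi'(c)_{\mathbf i}$ have nonnegative coefficients. This kind of positivity is a main ingredient of the proof in [FO1] (Proposition 4.7 there), but by itself it does not imply (1.1).

**Remark 7.5.** One question remains open here. Let $G$ be outside the list (d), and take a perfect basis that satisfies the hypothesis of Theorem A but not (M). Corollary 5.3 determines the first order of vanishing for every chain $C$. If $C$ is not compatible with any $\mathbf d$ for any reduced word, we do not know whether the full values $v_C(\Xi_w(b))$ must be distinct, even when both positivity properties hold.
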